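\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),itemsep=1pt}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathscr P}
\newcommand{\brho}{\overline\rho}
\newcommand{\rbar}{\overline r}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Db}{\overline D}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\JH}{JH}
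\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}

\title{Subquotients of the mod $p$ cohomology of Shimura curves:\\ a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K/\Q_p$ be finite unramified and let $\pi$ be a representation of $\GL_2(K)$ cut out of the mod $p$ cohomology of Shimura curves by a generic Galois representation which is nonsplit reducible at $p$, in the minimal case. Breuil, Herzig, Hu, Morra and Schraen computed the $K_1$-invariants, the $\GL_2(\cO_K)$-socle and the Iwahori-socle filtration of every subquotient of $\pi$. We give a short proof of these three results. It uses one axiom fewer, and it needs no more genericity than the finite length theorem for $\pi$.
\end{abstract}

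\tableofcontents

\section{Introduction}

\subsection{The main results}

Fix a prime $p$, a totally real field $F$ in which $p$ is inert, and a quaternion algebra over $F$ which splits at $p$ and at a single infinite place. Write $K$ for the completion of $F$ at $p$, $f$ for its degree over $\Q_p$, and $\F$ for a large finite field of characteristic $p$. A continuous absolutely irreducible $\rbar:\Gal(\overline F/F)\to\GL_2(\F)$ and a level $V^p$ away from $p$ give a smooth representation of $\GL_2(K)$,
\begin{equation}\label{eq:pi}
\pi=\varinjlim_{V_p}\Hom_{\Gal(\overline F/F)}\big(\rbar,H^1_{\text{\'et}}(X_{V^pV_p}\times_F\overline F,\F)\big),
\end{equation}
where the $X_{V^pV_p}$ are the associated Shimura curves. Let $\brho$ be the restriction of $\rbar^\vee$ to $\Gal(\overline K/K)$. We take the hypotheses of \cite{BHHMS4} in the nonsplit case:
\begin{itemize}[itemsep=1pt]
\item $\rbar$ stays absolutely irreducible over $F(\sqrt[p]1)$, and its framed deformation rings are formally smooth at the places prime to $p$ where $\rbar$ or the quaternion algebra ramifies;
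\item $\brho$ is nonsplit reducible and $\max\{12,2f+1\}$-generic (\S\,\ref{sec:notation});
\item $\pi\neq0$ and its $\GL_2(\cO_K)$-socle is multiplicity free (the minimal case).
\end{itemize}

Let $K_1\subset I_1$ be the first congruence subgroup and the pro-$p$ Iwahori subgroup of $\GL_2(\cO_K)$. Then $\pi^{K_1}$ is the representation $D_0(\brho)$ of \cite{BP}. It carries a filtration $D_0(\brho)_{\le i}$, $-1\le i\le f$, whose graded piece $D_0(\brho)_i$ embeds in a direct summand $D_0(\brho^\sss)_i$ of $D_0(\brho^\sss)$. Let $\pi_1\subsetneq\pi_1'$ be subrepresentations of $\pi$ and put $\pi'=\pi_1'/\pi_1$. By \cite{BHHMS4} there are integers $i_0<i_0'$ with $\pi_1^{K_1}=D_0(\brho)_{\le i_0}$ and $\pi_1'^{K_1}=D_0(\brho)_{\le i_0'}$. In general $\pi'^{K_1}$ is larger than the quotient of these two spaces. The main theorem of Breuil, Herzig, Hu, Morra and Schraen in \cite{BHHMS5} says by how much.

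\begin{thm}[\S\,\ref{sec:K1}]\label{thm:K1}
As a representation of $\GL_2(\cO_K)$,
\[\pi'^{K_1}\cong D_0(\brho^\sss)_{i_0+1}\oplus_{D_0(\brho)_{i_0+1}}\big(D_0(\brho)_{\le i_0'}/D_0(\brho)_{\le i_0}\big).\]
\end{thm}

We also reprove its two companions, \cite[Thms.~1.1.2, 1.1.4]{BHHMS5}. In their statements $W(\brho)$ is the set of Serre weights of $\brho$, the set $\sP$ indexes the characters $\chi_w$ of $D_0(\brho)^{I_1}$, and $\m$ is the maximal ideal of the Iwasawa algebra $\Lambda$ of $I_1$ modulo its centre. The set $\sP^\sss$, the function $\ell$ and the ideals $\fa^i(w)$ are defined in \S\,\ref{sec:lattice} and \S\,\ref{sec:assumptions}.

\begin{thm}[Corollaries \ref{cor:I1} and \ref{cor:soc}]\label{thm:soc}
Both $\pi'^{I_1}$ and $\soc_{\GL_2(\cO_K)}\pi'$ are multiplicity free.
\begin{enumerate}
\item The characters of $\pi'^{I_1}$ are the $\chi_w$ with $w\in\sP$ and $i_0<\ell(w)\le i_0'$, or with $w\in\sP^\sss\setminus\sP$ and $\ell(w)=i_0+1$.
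\item The socle consists of the $\sigma\in W(\brho)$ with $i_0<\ell(\sigma)\le i_0'$ and the $\sigma\in W(\brho^\sss)\setminus W(\brho)$ with $\ell(\sigma)=i_0+1$.
\end{enumerate}
\end{thm}

\begin{thm}[\S\,\ref{sec:gr}]\label{thm:gr}
Put $d_w=\max\{i_0+1-\ell(w),0\}$. As graded $\gr_\m(\Lambda)$-modules with compatible action of the finite torus,
\[\gr_\m(\pi'^\vee)\cong\bigoplus_{w\in\sP}\chi_w^{-1}\otimes\frac{\fa^{i_0}(w)}{\fa^{i_0'}(w)}(-d_w).\]
\end{thm}

Our arguments are local. They apply to every $\pi$ satisfying the four axioms of \cite{BHHMS4}, with $\brho$ nonsplit and $\max\{9,2f+1\}$-generic. The local statements in \cite{BHHMS5} require a fifth axiom, on $\mathrm{Tor}_1^\Lambda(\Lambda/\m^3,\pi^\vee)$, which is verified there by a computation with patched modules. They also require $\max\{9,2f+3\}$-genericity for Theorems \ref{thm:K1} and \ref{thm:soc}, and $(4f+1)$-genericity for Theorem \ref{thm:gr}. The last bound is weaker than ours only for $f=1$, a case which is handled separately there. We do not revisit the results of \cite{BHHMS5} on Hilbert series or on split $\brho$.

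No result of \cite{BHHMS5} is used below. We start where that paper starts, namely from the facts of \cite{BHHMS4} recalled in Theorem \ref{thm:input} and from standard facts on $\GL_2(\F_q)$. Bertoletti \cite{Ber} has extended the results of \cite{BHHMS4} to higher multiplicity, but we know of no other proof of Theorem \ref{thm:K1}.

\subsection{Sketch of the proof}

The essential case is the quotient $\pi_2=\pi/\pi_1$. There are three steps.

(a) The graded module of $\pi_2^\vee$ for the filtration \emph{induced from} $\pi^\vee$ is known, and its generators have depth at most $f$. So the Artin--Rees lemma holds with constant $f$: every vector of $\pi_2[\m^n]$ lifts to $\pi[\m^{n+f}]$. The characters that matter occur only once in $\pi[\m^{f+3}]$, and this forces the relevant lifts to be $K_1$-invariant. This remark replaces the fifth axiom, the spectral sequence and the global computation of \cite{BHHMS5}. It gives Theorems \ref{thm:soc} and \ref{thm:gr} quickly.

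(b) We view Serre weights as points of $\Z^f$, as in the extension graph of \cite{LMS}. One partial order on $\Z^f$ then describes all the submodule lattices involved, and one induced representation produces every subrepresentation of $\pi_2$ that we need. In particular $\pi_2^{K_1}$ contains the expected representation $D$. This construction is a variant of those in \cite[\S\,4.3]{BHHMS4} and \cite[\S\,6.3]{BHHMS5}.

(c) Suppose that $\pi_2^{K_1}/D$ contains a Serre weight $\tau$. A connectedness argument attaches $\tau$ to its immediate neighbours only. After a slight enlargement we find an eigenvector in $\pi_2[\m^3]$ which (a) excludes. The idea of this enlargement comes from \cite{BHHMS5}, and is related to the multiplicity one criteria of \cite{BHHMS1,HW}. The connectedness argument condenses several lemmas of \cite[\S\,6.3]{BHHMS5}. The hardest case there is the one in which $\tau$ occurs twice. We divide by the lower copy of $\tau$ and treat both cases at once, which avoids the analysis of representations with multiplicities in \cite[\S\,2.3]{BHHMS5}.

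\subsection{Notation}\label{sec:notation}

Put $q=p^f$, $K_0=\GL_2(\cO_K)$ and $\Gamma=K_0/K_1$. Let $I$ be the upper Iwahori subgroup, $H\cong I/I_1$ its subgroup of diagonal Teichm\"uller matrices, and $Z_1$ the centre of $I_1$. All representations are smooth, over $\F$, and trivial on $Z_1$. We write $\Ind$ for $\Ind_I^{K_0}$. Socles and radicals refer to $K_0$, and eigenvectors refer to $H$.

Indices $j$ lie in $\Z/f\Z$. Fix $\kappa_0:\F_q\hookrightarrow\F$ and put $\kappa_j=\kappa_0^{p^j}$. For $a\in\Z^f$ put $|a|=\sum|a_j|$, $\|a\|=\max|a_j|$ and $\alpha^a=\prod\alpha_j^{a_j}$, where $\alpha_j(\mathrm{diag}(x,x'))=\kappa_j(x/x')$. The standard basis of $\Z^f$ is $(e_j)$, and $[u,w]$ is the box of lattice points with opposite corners $u$ and $w$.

A reducible $\brho$ is \emph{$n$-generic} ($n\ge1$) if, up to twist, its restriction to inertia is an extension of $1$ by $\omega_f^{\sum(r_j+1)p^j}$ with $n\le r_j\le p-3-n$. Here $\omega_f$ is the fundamental character of level $f$. From now on $\brho$ is nonsplit reducible, twisted to have this form, and $g$-generic for
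\[g=\max\{9,2f+1\}\ge f+5.\]

The maximal ideal $\m$ of $\Lambda=\F[\![I_1/Z_1]\!]$ is generated, as a left or right ideal, by
\[\tilde y_j=\sum_{c\in\F_q^\times}\kappa_j(c)^{-1}\begin{pmatrix}1&[c]\\0&1\end{pmatrix},\qquad \tilde z_j=\sum_{c\in\F_q^\times}\kappa_j(c)^{-1}\begin{pmatrix}1&0\\p[c]&1\end{pmatrix}.\]
These are eigenvectors of characters $\alpha_j$ and $\alpha_j^{-1}$. The $\tilde z_j$ generate the augmentation ideal of the lower unipotent subgroup of $I_1$. The classes $y_j,z_j$ generate $\gr_\m(\Lambda)$. The elements $h_j=[y_j,z_j]$ are central, and $R=\gr_\m(\Lambda)/(h_j)_j$ is the polynomial ring in the $y_j,z_j$ \cite[\S\,5.3]{BHHMS1}. Graded modules live in degrees $\le0$, and $M(k)_n=M_{n+k}$. We say \emph{depth $n$} for degree $-n$.

\section{Preliminaries}

\subsection{Serre weights as lattice points}\label{sec:lattice}

For $w\in\Z^f$ put $\eps_j(w)=(-1)^{w_{j+1}}$ and
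\[(s_j,c_j)=\begin{cases}(r_j+w_j,\ -\lceil w_j/2\rceil)&\text{if }\eps_j(w)=1,\\ (p-2-r_j-w_j,\ r_j+1+\lfloor w_j/2\rfloor)&\text{if }\eps_j(w)=-1.\end{cases}\]
If $\|w\|\le7$, then $2\le s_j\le p-4$, and we set
\[\sigma_w=\bigotimes_j(\Sym^{s_j}\F^2)^{\kappa_j}\otimes(\kappa_0\circ{\det})^{\sum c_jp^j}.\]
These Serre weights are pairwise distinct \cite[\S\,2]{LMS}, and we identify $\sigma_w$ with $w$. Let $\chi_w$ be the character of $\sigma_w^{I_1}$. Put
\[w*a=(w_j+2\eps_j(w)a_j)_j,\qquad C(w)=[w-\eps(w),w],\qquad \ell(w)=\#\{j:w_j\ge1\}.\]
Then $\chi_{w*a}=\chi_w\alpha^a$.

In the notation of \cite{BP}, the point $w$ is the tuple $\lambda^w$ with entries $x_j+w_j$ or $p-2-x_j-w_j$, according to the sign $\eps_j(w)$. One has $\lambda^b\circ\lambda^w=\lambda^{w+\eps(w)b}$, and the set $\mathcal I$ of \cite[\S\,3]{BP} is $\{\lambda^b:\|b\|\le1\}$. This is the dictionary used for all citations in this section. By \cite[\S\,11]{BP} and \cite[\S\,4]{Br} there is a subset $J_{\brho}$ of indices such that
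\[W(\brho^\sss)=\{0,1\}^f,\qquad W(\brho)=\prod_jA_j,\qquad A_j=\begin{cases}\{0,1\}&\text{if }j\in J_{\brho},\\ \{0\}&\text{otherwise.}\end{cases}\]
Moreover the characters of $D_0(\brho)^{I_1}$ are the $\chi_w$ with $w$ in
\[\sP=\{w:C(w)\cap W(\brho)\ne\emptyset\}=\{w:w_j\in A_j+\{0,\eps_j(w)\}\text{ for all }j\}.\]
Define $\sP^\sss$ in the same way from $W(\brho^\sss)$. Each coset of $2\Z^f$ meets $\sP$ in a product of sets with one or two elements.

\begin{lem}\label{lem:char}
\begin{enumerate}
\item If $w,w'\in\sP$, $\|a\|<g$ and $\chi_{w'}=\chi_w\alpha^a$, then $w'=w*a$.
\item Let $\|w\|\le7$ and $\|a\|\le2$. The $\chi_w\alpha^a$-eigenspace of $\sigma_w$ is zero unless all $a_j\le0$, in which case it is a line killed by $\m^{|a|+1}$. For $a=-e_j$, the element $\tilde y_j$ maps this line onto $\sigma_w^{I_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $|n_j|\le p-2$ and $\sum n_jp^j\equiv0\pmod{q-1}$, then all $n_j$ vanish.

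(i) On $\sP$ we have $c_j\in\{-1,0\}$ if $\eps_j=1$, and $c_j\in\{r_j,r_j+1\}$ if $\eps_j=-1$. Evaluate on $\mathrm{diag}(1,x)$ and apply the remark to $n_j=c_j(w)-c_j(w')-a_j$. This gives $c_j(w)-c_j(w')=a_j$. Since $|a_j|<r_j$, we get $\eps(w)=\eps(w')$, and then $w'=w*a$.

(ii) The characters of $\sigma_w$ are the $\chi_w\alpha^{-b}$ with $0\le b_j\le s_j$, so the remark gives the dimensions. The $\tilde z_j$ kill $\sigma_w$ and $\tilde y_j$ multiplies characters by $\alpha_j$, so $\m^{|a|+1}$ kills the line by induction on $|a|$. For $a=-e_j$ the line is not $I_1$-invariant, and it is killed by $\tilde y_i$ for $i\neq j$.
\end{proof}

\subsection{Some multiplicity free representations}

All constituents met below satisfy $\|w\|\le6$. In this range we have the following known facts.
\begin{enumerate}[label=(F\arabic*)]
\item $\Ext^1_{K_0/Z_1}(\sigma_u,\sigma_w)=\Ext^1_\Gamma(\sigma_u,\sigma_w)$ has dimension $1$ if $|u-w|=1$, and is zero otherwise \cite[Cor.~5.6]{BP}, \cite[Lemma 2.10]{HW}.
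\item The constituents of $\Inj_\Gamma\sigma_u$ are the $w$ with $\|u-w\|\le1$. For each of them there is a unique $\Gamma$-representation $I(u,w)$ with socle $\sigma_u$ and cosocle $\sigma_w$ in which $\sigma_u$ occurs once. It is multiplicity free, with set of constituents $[u,w]$ \cite[Lemma 3.2, Cors.~3.12, 4.11]{BP}.
\item $\Ind\chi_w\cong I(w-\eps(w),w)$ \cite[Thm.~2.4]{BP}.
\item A multiplicity free representation of $K_0/Z_1$ in which any two constituents satisfy $\|u-w\|\le1$ is fixed by $K_1$ \cite[Cor.~5.7]{BP}.
\end{enumerate}

Let $X$ be multiplicity free of finite length. For $w\in\JH(X)$ let $X_w$ be the subrepresentation with cosocle $\sigma_w$. Order $\JH(X)$ by declaring $u\le w$ when $u\in\JH(X_w)$. Subrepresentations correspond to downward closed subsets, and the socle to the minimal elements. A covering relation is a nonsplit subquotient of length two, and we call it an \emph{arrow} $u\to w$. By (F1) every arrow is an edge of $\Z^f$. In $I(u,w)$ every edge of $[u,w]$ is an arrow pointing away from $u$.

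The next lemma is \cite[Lemmas 3.7, 3.8]{HW}; see also \cite[Lemma 18.4]{BP}. We include a proof in our coordinates.

\begin{lem}\label{lem:ind}
Let $w'=w\pm2e_j$ and let $0\to\chi_w\to E\to\chi_{w'}\to0$ be a nonsplit extension of $I$-representations. In $\Ind E$, every edge between $C(w)$ and $C(w')$ is an arrow from $C(w)$ to $C(w')$.
\end{lem}

\begin{proof}
By (F3), $\Ind E$ is multiplicity free and the edges inside the two cubes are arrows oriented by $\eps(w)$. Any other arrow goes from $C(w)$ to $C(w')$. There is at least one: otherwise the induced sequence would split, whereas its restriction to $I$ has the given sequence as a direct summand.

The orientation of an arrow parallel to $e_i$ depends only on the $i$-th coordinates of its ends. Hence every coordinate is monotone along a chain of arrows. If $u\to u'\to u''$ are arrows in different directions, the subquotient with socle $\sigma_u$ and cosocle $\sigma_{u''}$ therefore has its constituents in the square $[u,u'']$. By (F4) and (F2) it is $I(u,u'')$, so all four sides of the square are arrows. Moving across such squares, we pass from one arrow between the cubes to all the parallel edges.
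\end{proof}

Let $w^\flat$ and $w^\sss$ be the points of $W(\brho)$ and of $\{0,1\}^f$ nearest to $w$. Define a partial order on $\Z^f$ by
\[u\preceq w\iff u\in[w^\flat,w].\]
It is a product of orders on $\Z$. In each factor $0\prec-1\prec-2\prec\cdots$ and $1\prec2\prec\cdots$, and in addition $0\prec1$ when $j\notin J_{\brho}$. The function $\ell$ is nondecreasing for $\preceq$, and we have $w^\sss\preceq w$ and $\ell(w^\sss)=\ell(w)$.

By \cite[Prop.~13.4, Cor.~13.5]{BP}, $D_0(\brho)$ is multiplicity free and is the sum of the $I(w^\flat,w)$ with $\|w-w^\flat\|\le1$. Thus its constituents are ordered by $\preceq$. By definition, $D_0(\brho)_{\le i}$ is the largest subrepresentation with no constituent $t\in\{0,1\}^f$ such that $\ell(t)>i$. So it consists of the constituents with $\ell\le i$. Similarly
\begin{equation}\label{eq:Dss}
D_0(\brho^\sss)_i=\bigoplus_{t\in\{0,1\}^f,\ \ell(t)=i}I\big(t,(3t_j-1)_j\big),
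\end{equation}
whose constituents are the $w\in\{-1,0,1,2\}^f$ with $\ell(w)=i$. The embedding $D_0(\brho)_i\hookrightarrow D_0(\brho^\sss)_i$ is unique up to a scalar on each summand of \eqref{eq:Dss}, so the amalgam in Theorem \ref{thm:K1} is well defined.

\section{Abstract setting}

\subsection{Assumptions}\label{sec:assumptions}

In the rest of the paper, $\pi$ is any smooth representation of $\GL_2(K)$ with the following properties.
\begin{enumerate}
\item $\pi^{K_1}\cong D_0(\brho)$, and the central character is $\zeta=\det(\brho)\omega^{-1}$, with $\omega$ the mod $p$ cyclotomic character.
\item Every character of $\pi^{I_1}$ occurs once in $\pi[\m^3]$.
\item $\Ext^{2f}_\Lambda(\pi^\vee,\Lambda)\cong\pi^\vee\otimes\zeta$, equivariantly for $\GL_2(K)$.
\item $\Ext^i_{I/Z_1}(\chi,\pi)$ has dimension $\binom{2f}i$ if the character $\chi$ occurs in $\pi^{I_1}$, and is zero otherwise.
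\end{enumerate}
The representation \eqref{eq:pi} has these properties: see \cite[Thm.~6.3]{Wa} and \cite[Prop.~6.4.6]{BHHMS1} for (i) and (ii), \cite[Thm.~8.2]{HW} with \cite[Thm.~6.3]{Wa} for (iii), and \cite[Prop.~2.6.3]{BHHMS4} for (iv). We use (ii) and (iii) only through Theorem \ref{thm:input}.

For $w\in\sP$ let $\fa(w)\subset R$ be generated by all $y_jz_j$, by the $z_j$ with $w*e_j\in\sP$, and by the $y_j$ with $w*(-e_j)\in\sP$. Put $J(w)=\{j\notin J_{\brho}:w+2e_j\in\sP^\sss\}$. For $j\in J(w)$ let $\xi_j=z_j$ if $\eps_j(w)=1$, and $\xi_j=y_j$ otherwise. For $S\subset J(w)$ put $\xi_S=\prod_{j\in S}\xi_j$, and set
\[\fa^i(w)=\fa(w)+\big(\xi_S:S\subset J(w),\ |S|=\max\{i+1-\ell(w),0\}\big).\]
These are the ideals written $\fa(\lambda)$ and $\fa_1^i(\lambda)$ in \cite{BHHMS4,BHHMS5}.

Fix subrepresentations $\pi_1\subsetneq\pi_1'\subset\pi$. Put $\pi'=\pi_1'/\pi_1$ and $M=\pi'^\vee$. As a subquotient of $\pi^\vee$, the module $M$ inherits a decreasing filtration $\Fil^nM$ from the $\m$-adic filtration of $\pi^\vee$.

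\begin{thm}[{\cite[Thms.~2.1.2, 4.3.15 and \S\,4.4]{BHHMS4}}]\label{thm:input}
There are integers $-1\le i_0<i_0'\le f$ with $\pi_1^{K_1}=D_0(\brho)_{\le i_0}$ and $\pi_1'^{K_1}=D_0(\brho)_{\le i_0'}$. Compatibly with the gradings and with $H$,
\[\gr_\m(\pi^\vee)\cong\bigoplus_{w\in\sP}\chi_w^{-1}\otimes R/\fa(w),\qquad \gr_{\Fil}M\cong\bigoplus_{w\in\sP}N_w,\quad N_w:=\chi_w^{-1}\otimes\fa^{i_0}(w)/\fa^{i_0'}(w).\]
\end{thm}

The module $N_w$ is zero if $\ell(w)>i_0'$. Otherwise it is generated by the $\xi_S$ with $|S|=d_w$, and $d_w\le i_0+1\le f$. Lift these generators to eigenvectors $x_{w,S}\in\Fil^{d_w}M$. They generate $M$, and their characters have the form $(\chi_w\alpha^a)^{-1}$ with $\|a\|\le1$.

\subsection{Consequences of the assumptions}

Put $\pi_2=\pi/\pi_1$ and $\Omega=\pi[\m^{f+3}]$. The first lemma is the Artin--Rees lemma with an explicit constant.

\begin{lem}\label{lem:AR}
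We have $\Fil^{n+i_0+1}M\subset\m^nM\subset\Fil^nM$ for all $n\ge0$. In particular, every eigenvector of $\pi_2[\m^3]$ lifts to an eigenvector of $\Omega$.
\end{lem}

\begin{proof}
The second inclusion is clear. For $k\ge n+i_0+1$ we have
\[\Fil^kM=\sum\m^{k-d_w}x_{w,S}+\Fil^{k+1}M\subset\m^nM+\Fil^{k+1}M.\]
As $\m^nM$ is closed, the first inclusion follows. Now take $\pi_1'=\pi$. A vector of $\pi_2[\m^3]$ is a linear form on $M\subset\pi^\vee$ which vanishes on $M\cap\m^{f+3}\pi^\vee$. It therefore extends to $\pi^\vee/\m^{f+3}\pi^\vee$. Finally, $H$ has order prime to $p$.
\end{proof}

For $a\in\Z^f$ let $m^a=\prod_{a_j>0}z_j^{a_j}\prod_{a_j<0}y_j^{-a_j}$. Call $(w,a)\in\sP\times\Z^f$ \emph{admissible} if $m^a\notin\fa(w)$. Equivalently, $w$ is the point of $\sP\cap(w+2\Z^f)$ nearest to $w*a$. By Theorem \ref{thm:input}, the admissible pairs index a basis of $\gr_\m(\pi^\vee)$, in which $(w,a)$ has depth $|a|$ and character $(\chi_w\alpha^a)^{-1}$.

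\begin{lem}\label{lem:mult}
Let $w\in\sP$ and $a\in\Z^f$. In depths $<g-\|a\|$, the character $(\chi_w\alpha^a)^{-1}$ occurs at most once in $\gr_\m(\pi^\vee)$, and only in depth $\le|a|$. In particular, if $\|a\|\le2$ then $\chi_w\alpha^a$ occurs at most once in $\Omega$.
\end{lem}

\begin{proof}
Let $(w',a')$ be admissible, with $\chi_{w'}\alpha^{a'}=\chi_w\alpha^a$ and $|a'|<g-\|a\|$. Lemma \ref{lem:char}(i) gives $w'*a'=w*a$. So $w'$ is the point of $\sP\cap(w+2\Z^f)$ nearest to $w*a$. This determines $(w',a')$ and shows that $|a'|\le|a|$. The last assertion holds because $f+2<g-2$.
\end{proof}

The \emph{depth} of a nonzero $x\in\pi$ is the least $n$ with $\m^{n+1}x=0$.

\begin{lem}\label{lem:inv}
Let $x\in\Omega$ be an eigenvector of character $\chi=\chi_w\alpha^a$, where $w\in\sP$ and $\|a\|\le1$. Suppose that, for each $j$, $\Omega$ contains an eigenvector of character $\chi\alpha_j^{-1}$ and of depth greater than that of $x$. Then $x\in\pi^{K_1}$.
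\end{lem}

\begin{proof}
We check invariance under the three factors in the Iwahori decomposition of $K_1$. A nonzero $\tilde z_jx$ would have character $\chi\alpha_j^{-1}$ and smaller depth than $x$, contrary to Lemma \ref{lem:mult}. So the lower unipotent factor fixes $x$. The diagonal factor is a pro-$p$ group commuting with $H$. It preserves the $\chi$-eigenspace of $\Omega$, which is a line, so it fixes $x$. Each element $\gamma$ of the upper unipotent factor is a $p$-th power in $I_1$. Hence $\gamma-1\in\m^p\subset\m^{f+3}$, which kills $x$.
\end{proof}

Let $\Db=D_0(\brho)/D_0(\brho)_{\le i_0}$ be the image of $\pi^{K_1}$ in $\pi_2$.

\begin{prop}\label{prop:key}
\begin{enumerate}
\item We have $\soc\pi_2\subset\Db$.
\item For $t\in\{0,1\}^f$, every $\chi_t$-eigenvector of $\pi_2[\m^3]$ lies in $\Db$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\sigma\subset\pi_2$ be irreducible, and let $x$ span $\sigma^{I_1}$, with character $\chi$. The $x_{w,S}$ for $\pi_1'=\pi$ generate $\pi_2^\vee$. Hence $\chi=\chi_w\alpha^a$ with $w\in\sP$ and $\|a\|\le1$, and so $\sigma\cong\sigma_{w*a}$. By Lemma \ref{lem:char}(ii) there are eigenvectors $x_j\in\sigma[\m^2]$ of character $\chi\alpha_j^{-1}$ with $\tilde y_jx_j=x$. Lift $x$ and the $x_j$ to eigenvectors $\hat x,\hat x_j\in\Omega$. As $\chi$ occurs only once in $\Omega$, we have $\tilde y_j\hat x_j=\hat x$. So $\hat x_j$ has greater depth than $\hat x$. Lemma \ref{lem:inv} gives $\hat x\in\pi^{K_1}$, whence $\sigma\subset\Db$.

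(ii) Let $a_j=-1$ if $j\notin J_{\brho}$, $t_j=1$ and $\eps_j(t)=-1$, and let $a_j=0$ otherwise. Then $w=t+2a$ lies in $\sP$, and $t=w*a$. For $j\in J_{\brho}$ we have $w_j\in\{0,1\}$, so no $y_j$ belongs to $\fa(w)$. Hence $(w,a)$ and all the $(w,a-e_j)$ are admissible. Thus $\chi_t$ occurs in $\Omega$ in depth $|a|$, and each $\chi_t\alpha_j^{-1}$ occurs in depth $|a|+1\le f+1$. By Lemmas \ref{lem:mult} and \ref{lem:inv}, the $\chi_t$-eigenspace of $\Omega$ lies in $\pi^{K_1}$. Now apply Lemma \ref{lem:AR}.
\end{proof}

\section{On the structure of subquotients of $\pi$}

\subsection{The graded module}\label{sec:gr}

As in \cite[\S\,6.1]{BHHMS5}, we lift a presentation and conclude by purity. Lemmas \ref{lem:AR} and \ref{lem:mult} make the lifting immediate.

\begin{proof}[Proof of Theorem \ref{thm:gr}]
\textbf{Step 1: a presentation of $N_w$.} Assume $\ell(w)\le i_0'$. Put $d=d_w$ and $d'=i_0'+1-\ell(w)$, so that $0<d'-d\le i_0'-i_0$. We claim that $N_w$ is presented over $\gr_\m(\Lambda)$ by generators $X_S$, for $S\subset J(w)$ with $|S|=d$, and the following relations:
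\begin{enumerate}[label=(\alph*)]
\item $h_jX_S=y_jz_jX_S=0$, and $\eta X_S=0$ for each variable $\eta$ with $\eta\,\xi_S\in\fa(w)$;
\item $\xi_TX_S=0$ for $T\subset J(w)\setminus S$ with $|T|=d'-d$;
\item $\xi_iX_{T\cup\{j\}}=\xi_jX_{T\cup\{i\}}$ for $|T|=d-1$ and $i,j\in J(w)\setminus T$.
\end{enumerate}
Indeed, the module so presented is spanned by the $mX_S$ with $m$ a monomial of $R$. By (a) and (b), $mX_S=0$ whenever $m\xi_S\in\fa^{i_0'}(w)$. By (c), $mX_S$ depends only on the monomial $m\xi_S$. This proves the claim.

\textbf{Step 2: the relations hold in $\gr_\m M$.} Take one of the relations. Its coefficients have depth $k\le\max\{2,i_0'-i_0\}$, and its character is $(\chi_w\alpha^a)^{-1}$ with $\|a\|\le1$ and $|a|\le d+k$. Replace $X_S$ by $x_{w,S}$ and the coefficients by eigenvectors of $\m^k$ lifting them. We obtain an element $r\in\Fil^{d+k+1}M$ with the same character. By Lemma \ref{lem:mult}, this character does not occur in $\gr_{\Fil}M$ in any depth $n$ with $d+k<n<g-1$. Hence $r\in\Fil^{g-1}M$. Since $k+i_0\le f+1\le g-4$, Lemma \ref{lem:AR} gives $r\in\m^{k+1}M$. Therefore $X_S\mapsto x_{w,S}$ defines an $H$-equivariant graded surjection
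\[N'=\bigoplus_wN_w(-d_w)\twoheadrightarrow\gr_\m M.\]

\textbf{Step 3: injectivity.} Put $h(n)=\dim M/\Fil^nM$. By Theorem \ref{thm:input}, $h(n+1)-h(n)=O(n^{f-1})$. In depths $<n$, the source has dimension at most $h(n+f)$ and the target has dimension at least $h(n)$. So the kernel has Krull dimension $<f$.

On the other hand, the associated primes of $N_w$ are annihilators of nonzero monomials $m\in N_w$. Given $m$, choose $\eta_j\in\{y_j,z_j\}$ for each $j$ as follows. If one of the two variables divides $m$, take that one. Otherwise take one which is not in $\fa(w)$ and, when $j\in J(w)$, is not $\xi_j$. Then $\F[\eta_0,\dots,\eta_{f-1}]$ acts freely on $m$. So every nonzero submodule of $N'$ has dimension $f$, and the kernel is zero.
\end{proof}

\subsection{The $I_1$-invariants and the socle}

\begin{cor}\label{cor:I1}
Theorem \ref{thm:soc}(i) holds, and $\pi'^{I_1}$ is multiplicity free.
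\end{cor}

\begin{proof}
The space $\pi'^{I_1}$ is dual to the depth $0$ part of $\gr_\m M$. By Theorem \ref{thm:gr} its characters are the $\chi_{w'}$ with $w'=w+2\sum_{j\in S}e_j$, where $w\in\sP$, $\ell(w)\le i_0'$, $S\subset J(w)$ and $|S|=d_w$. Every $w'\in\sP^\sss$ comes from a unique pair $(w,S)$ with $w\in\sP$ and $S\subset J(w)$, and then $\ell(w')=\ell(w)+|S|$. The result follows.
\end{proof}

Put
\[B(w)=\{u\preceq w:\ell(u)>i_0\}.\]
Then $\JH(\Db_w)=B(w)$ for $w\in\JH(\Db)$.

\begin{cor}\label{cor:soc}
Theorem \ref{thm:soc}(ii) holds, and $\soc\pi'$ is multiplicity free.
\end{cor}

\begin{proof}
By Proposition \ref{prop:key}(i), $\soc\pi_2=\soc\Db$. So it consists of the minimal elements of $\{\ell>i_0\}$ for $\preceq$. These are the $t\in\{0,1\}^f$ with $\ell(t)=i_0+1$ and the $t\in W(\brho)$ with $\ell(t)>i_0$. Now intersect with $\pi'$, using $\pi'\cap\Db=D_0(\brho)_{\le i_0'}/D_0(\brho)_{\le i_0}$.
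\end{proof}

We record a consequence.
\begin{enumerate}[label=(R)]
\item Let $X$ be a $K_0$-representation of finite length with irreducible socle, such that no constituent of $X/\soc X$ occurs in $\soc\pi_2$. Then any two embeddings of $X$ in $\pi_2$ have the same image.
\end{enumerate}
Indeed, some nontrivial linear combination of the two embeddings kills $\soc X$. Its image then meets $\soc\pi_2$ trivially, so it is zero.

\subsection{The $K_1$-invariants}\label{sec:K1}

We first construct subrepresentations of $\pi_2$.

\begin{prop}\label{prop:box}
If $\|v-v^\flat\|\le3$ and $\ell(v)>i_0$, then $\pi_2$ has a multiplicity free $K_0$-subrepresentation $\Psi(v)$ whose ordered set of constituents is $(B(v),\preceq)$.
\end{prop}

\begin{proof}
\textbf{Step 1: a box in $\pi$.} Choose signs $\eps_j$ such that $v_j^\flat+\eps_j\notin A_j$ and $v\in[v^\flat,v^\flat+3\eps]$. The cube $[v^\flat,v^\flat+\eps]$ contains one point of each parity, hence a unique $w$ with $\eps(w)=\eps$. We have $w^\flat=v^\flat\in C(w)$. So $I(v^\flat,w)$ is a subrepresentation of $D_0(\brho)$ and a quotient of $\Ind\chi_w$. This gives a map $\Ind\chi_w\to\pi$ with image $I(v^\flat,w)$.

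Let $E_j$ be the nonsplit extension of $\alpha_j$ by $1$ on which $I$ acts by
\[\begin{pmatrix}a&b\\pc&d\end{pmatrix}\longmapsto\begin{pmatrix}1&\kappa_j(c/d)\\0&\kappa_j(a/d)\end{pmatrix},\]
and put $W=\chi_w\otimes\bigotimes_j\Sym^2E_j$. Its characters are the $\chi_w\alpha^a$ with $a\in\{0,1,2\}^f$, and each step $a\mapsto a+e_j$ is a nonsplit subquotient. By (F3) and Lemma \ref{lem:ind}, $\Ind W$ is multiplicity free, its constituents form the box $[w-\eps,w+4\eps]$, and every edge is an arrow oriented by $\eps$.

For $a\ne0$ the cube $C(w*a)$ misses $W(\brho)$. By Lemma \ref{lem:char}(i), $\chi_w\alpha^a$ then does not occur in $\pi^{I_1}$. So assumption (iv) gives $\Ext^1_{I/Z_1}(W/\chi_w,\pi)=0$, and our map extends to $\Ind W\to\pi$. Let $Y$ be the image. The constituents of $\soc Y$ lie in $W(\brho)$, hence in $C(w)$, hence in the socle of $I(v^\flat,w)$. Thus $\soc Y=\sigma_{v^\flat}$ and $\JH(Y)=[v^\flat,w+4\eps]$. In particular $Y_v$ has constituents $[v^\flat,v]$, ordered by $\preceq$.

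\textbf{Step 2: its image in $\pi_2$.} Let $\Psi(v)$ be the image of $Y_v$. Its constituents form an upward closed subset $T$ of $[v^\flat,v]$. The minimal elements of $T$ occur in $\soc\pi_2$, so $T\subset B(v)$. Conversely, let $u\in B(v)$. By (F4), $Y_{u^\sss}$ is fixed by $K_1$. Since $\ell(u^\sss)>i_0$, it is not contained in $\pi_1$. Hence $u^\sss\in T$, and so $u\in T$.
\end{proof}

\begin{cor}\label{cor:D}
The representation $\pi_2^{K_1}$ contains $D=D^\sss+\Db$, where $D^\sss\cong D_0(\brho^\sss)_{i_0+1}$ and $D^\sss\cap\Db=D_0(\brho)_{i_0+1}$. It is multiplicity free, $\JH(D_w)=B(w)$ for $w\in\JH(D)$, and
\begin{equation}\label{eq:JHD}
\JH(D)=\{w:\ell(w)>i_0,\text{ and }\|u-w\|\le1\text{ for all }u\in B(w)\}.
\end{equation}
\end{cor}

\begin{proof}
If $\ell(w)=i_0+1$, then $B(w)=[w^\sss,w]$. Let $t\in\{0,1\}^f$ with $\ell(t)=i_0+1$, and put $v=(3t_j-1)_j$. By (F4) and (F2), $\Psi(v)\cong I(t,v)$. By \eqref{eq:Dss}, the sum $D^\sss$ of these representations is isomorphic to $D_0(\brho^\sss)_{i_0+1}$.

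The constituents $w$ common to $D^\sss$ and $\Db$ are those of $D_0(\brho)_{i_0+1}$. For each of them, $D^\sss_w$ and $\Db_w$ are isomorphic to $I(w^\sss,w)$, hence equal by (R). This gives the intersection, multiplicity freeness, and $\JH(D_w)$.

Finally, the condition in \eqref{eq:JHD} reads $\|w-w^\sss\|\le1$ if $\ell(w)=i_0+1$. If $\ell(w)\ge i_0+2$, we stay in $B(w)$ on replacing any one coordinate $w_j$ by $w_j^\flat$, so the condition reads $\|w-w^\flat\|\le1$. These conditions describe the constituents of $D^\sss$ and the remaining constituents of $\Db$.
\end{proof}

The next lemma contains all the combinatorics needed for the reverse inclusion.

\begin{lem}\label{lem:near}
Let $0\to D\to V\to\tau\to0$ be an extension of $\Gamma$-representations, with $\tau$ irreducible and $\soc V=\soc D$. Then $\tau=\sigma_t$ for some $t\in\{0,1\}^f$. Moreover there is a subrepresentation $V'\subset V$, not contained in $D$, which has cosocle $\tau$ and whose constituents all satisfy $|u-t|\le1$.
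\end{lem}

\begin{proof}
Since $V$ embeds in $\Inj_\Gamma(\soc D)$, we have $\tau=\sigma_t$ with $t\in\{-1,0,1,2\}^f$. Let $P\to\tau$ be a projective cover over $\Gamma$. For a lift $\phi:P\to V$, write $V_\phi$ for its image and put $U_\phi=\JH(V_\phi)\setminus\{t\}$. Note that $\rad V_\phi=V_\phi\cap D$. Each $u\in U_\phi$ occurs once in $V_\phi$, so $V_\phi$ surjects onto $I(u,t)$. This has three consequences.
\begin{enumerate}[label=(\alph*)]
\item If $u\in U_\phi$, then $\|u-t\|\le1$ and $[u,t]\subset\JH(V_\phi)$.
\item If $u\in U_\phi$ and $|u-t|\ge2$, then $u\prec t$. Indeed, $\rad I(u,t)$ is a subquotient of $D$, so every neighbour $u'$ of $u$ in $[u,t]$ satisfies $u\prec u'$. Since $\preceq$ is a product order, this gives $u\prec t$.
\item If $t\notin\{0,1\}^f$, then some $u\in U_\phi$ satisfies $u\prec t$. Take $u$ in $\soc V_\phi$, so that $u\in\{0,1\}^f$. Then either (b) applies or $u=t^\sss$.
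\end{enumerate}
Put $B^\circ=B(t)\setminus\{t\}$. Suppose that $t\in\{0,1\}^f$ and $\ell(t)\le i_0+2$. Then every element of $B^\circ$ is a neighbour of $t$, and by (b) any $V_\phi$ will do. We exclude this case from now on. By (b) and (c), it suffices to find $\phi$ with $U_\phi\cap B^\circ=\emptyset$.

We claim that \emph{$U_\phi\cap B^\circ$ is either empty or all of $B^\circ$.} This subset of $B^\circ$ is downward closed because $\rad V_\phi\subset D$, and upward closed by (a). So it is enough to show that the ordered set $B^\circ$ is connected. Each maximal element $t^{(j)}$ of $B^\circ$ is obtained by moving one coordinate $t_j$ one step towards $t_j^\flat$. This move lowers $\ell$ only if $t_j=1$. Making two such moves gives a common lower bound of $t^{(i)}$ and $t^{(j)}$ in $B^\circ$, unless $\ell(t)=i_0+2$ and $t_i=t_j=1$. But if $\ell(t)=i_0+2$, then some $t_k$ lies outside $\{0,1\}$, and $t^{(k)}$ shares a lower bound with every other maximal element. This proves the claim.

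Take any $\phi$, and suppose that $U_\phi\supset B^\circ\ne\emptyset$. By (a) and \eqref{eq:JHD} we have $t\in\JH(D)$, so there is a surjection $\psi:P\to D_t$. Let $u$ be maximal in $B^\circ$, and let $D'$ be the largest subrepresentation of $D$ in which $u$ does not occur. Both $V_\phi$ and $D_t$ surject onto $I(u,t)$, which has length two. Hence $\sigma_u$ occurs in the cosocles of $\phi(\rad P)$ and $\psi(\rad P)$, and both have image $\sigma_u$ in $D/D'$. By (F1), $\Hom_\Gamma(\rad P,\sigma_u)$ is a line. So for some $c\in\F$ the lift $\phi'=\phi-c\psi$ maps $\rad P$ into $D'$. Then $u\notin U_{\phi'}$, and the claim gives $U_{\phi'}\cap B^\circ=\emptyset$.
\end{proof}

\begin{thm}\label{thm:quot}
We have $\pi_2^{K_1}=D$.
\end{thm}

\begin{proof}
Otherwise there is $V$ with $D\subset V\subset\pi_2^{K_1}$ and $\tau=V/D$ irreducible. By Proposition \ref{prop:key}(i), $\soc V=\soc D$. Take $t$ and $V'$ from Lemma \ref{lem:near}, and put $\chi=\chi_t$, $\eps=\eps(t)$ and $U=\JH(V')\setminus\{t\}$. We will find a $\chi$-eigenvector of $\pi_2[\m^3]$ outside $D$, contradicting Proposition \ref{prop:key}(ii).

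For $u\in U$ the representation $V'$ surjects onto $I(u,t)$, which has length two. So $u$ is maximal in $\JH(\rad V')$. Consequently $B(u)\subset\{u,t\}$, and if $\tau$ occurs in $\rad V'$ then it occurs in the socle. Let $\tau_0\subset\rad V'$ be this copy of $\tau$ if it exists, and let $\tau_0=0$ otherwise. Then $(\rad V')/\tau_0=\bigoplus_{u\in U}\sigma_u$.

\textbf{Step 1: enlarging $V'$.} Let $U^+$ be the set of $u\in U$ of the form $t+\eps_je_j$. For such a $u$ put $v=t+2\eps_je_j$. The triple $(t_j,u_j,v_j)$ is one of
\[(0,1,2),\quad(1,0,-1),\quad(0,-1,-2),\quad(1,2,3).\]
In each case $v^\flat=u^\flat$, $\ell(v)=\ell(u)$ and $[v_j^\flat,v_j]=[u_j^\flat,u_j]\cup\{v_j\}$. If $v'\in B(v)\setminus B(u)$, then $v'-\eps_je_j$ is an element of $B(u)$ with $j$-th coordinate $u_j$, so it equals $u$. Thus $B(v)=B(u)\cup\{v\}$.

Put $\Psi_u=\Psi(v)$, as in Proposition \ref{prop:box}. Its radical is isomorphic to $\sigma_u$ if $B(u)=\{u\}$, and to $I(t,u)$ otherwise. The same holds for $D_u$. By (R), $\rad\Psi_u=D_u\subset\rad V'$. Put
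\[L=\rad V'+\sum_{u\in U^+}\Psi_u,\qquad \widetilde V=V'+L.\]
Since $L/\rad V'$ has only the constituents $v\ne t$, we have
\begin{equation}\label{eq:top}
\widetilde V/L\cong(V+L)/(D+L)\cong\tau.
\end{equation}
Moreover $L/\tau_0=\bigoplus_{u\in U}L_u$, where $L_u=I(u,v)$ if $u\in U^+$ and $L_u=\sigma_u$ otherwise. Hence $\widetilde V/\tau_0$ is the fibre product over $\tau$ of extensions $Q_u$ of $\tau$ by $L_u$. Here $Q_u=I(u,t)\oplus_{\sigma_u}I(u,v)$ if $u\in U^+$, and $Q_u=I(u,t)$ otherwise.

\textbf{Step 2: an eigenvector modulo $\tau_0$.} If $u=t-\eps_je_j$, then $Q_u$ is a quotient of $\Ind\chi$ by (F3). If $u=t+\eps_je_j$, let $E$ be the nonsplit extension $0\to\chi\alpha_j\to E\to\chi\to0$. By Lemma \ref{lem:ind}, the only arrows of $\Ind E$ leaving $u$ are $u\to v$ and $u\to t$, and no arrow leaves $v$ or $t$. So the quotient of $\Ind E$ with socle $\sigma_u$ is $Q_u$.

By Frobenius reciprocity we get an $I$-map from $\chi$ or $E$ to $Q_u$ whose composite with $Q_u\to\tau$ is nonzero. As $\chi\alpha_j$ does not occur in $\tau$, this gives in both cases a $\chi$-eigenvector of $Q_u$ which is killed by $\m^2$ and by all the $\tilde z_i$, and whose image spans $\tau^{I_1}$. After scaling, these vectors define an element of the fibre product. Lift it to a $\chi$-eigenvector $x\in\widetilde V$. Then $x\notin L$, so $x\notin D$ by \eqref{eq:top}. Also
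\[\m^2x\subset\tau_0\qquad\text{and}\qquad\tilde z_jx\in\tau_0\ \text{ for all }j.\]

\textbf{Step 3: $\m^3x=0$.} We apply Lemma \ref{lem:char}(ii) to $\tau_0$. The vector $\tilde z_jx$ has character $\chi\alpha_j^{-1}$, so $\m^2\tilde z_jx=0$. The vectors $\tilde y_i\tilde y_jx$ and $\tilde z_i\tilde y_jx$ lie in $\tau_0$ and have characters $\chi\alpha_j\alpha_i^{\pm1}$. Each is therefore zero, or has character $\chi$ and is $I_1$-invariant. Hence $\m^2\tilde y_jx=0$ as well. Thus $\m^3x=0$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K1}]
By Theorem \ref{thm:quot}, $\pi'^{K_1}$ is the kernel of the map $D\to\pi/\pi_1'$. This map kills $D^\sss$. Indeed, the constituents of $D^\sss$ have $\ell=i_0+1\le i_0'$, whereas those of $\soc(\pi/\pi_1')$ have $\ell>i_0'$ by Corollary \ref{cor:soc}. On $\Db$ its kernel is $D_0(\brho)_{\le i_0'}/D_0(\brho)_{\le i_0}$. So $\pi'^{K_1}$ is the sum of these two subrepresentations, and by Corollary \ref{cor:D} their intersection is $D_0(\brho)_{i_0+1}$.
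\end{proof}

\end{document}
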